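\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\T{{\mathcal T}}
\def\bM{{\mathbf M}}
\def\bC{{\mathbf C}}
\def\bR{{\mathbf R}}
\def\br{{\mathbf r}}
\def\sv{{\mathsf v}}
\def\sz{{\mathsf z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Geometrically exact beams on a network]
{Global large solutions for geometrically exact beams on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semilinear hyperbolic system governing a network of geometrically exact elastic beams, and we prove that it has a unique global solution for all data of finite energy. On trees we obtain exponential stabilization and exact controllability, with a rate and a time that do not depend on the size of the data; both properties fail in the presence of a cycle. The proofs combine energy estimates under dissipative transmission conditions with a bilinear estimate for the nonlinear term.
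\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the semilinear hyperbolic system which describes a frame of elastic beams undergoing displacements and rotations of any size.

The geometrically exact beam of Reissner and Simo \cite{Re,Si} is the standard model for very flexible slender structures, such as wings, turbine blades and soft robotic arms. Its kinematics is exact and its stresses are linear functions of the strains. In the intrinsic variables of Hodges \cite{Ho} it reads
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\bM v_t=z_x+\ad_v^T\bM v-\ad^T_{\xi+\bC z}z\ ,\\[2mm]
\bC z_t=v_x+\ad_{\xi+\bC z}v\ .
\end{array}\right.
\end{equation}
The unknown $v\in\R^6$ collects the linear and angular velocities of a cross section, and $z\in\R^6$ the internal force and moment, all in the frame of the section. The matrices $\bM(x)$ and $\bC(x)$ are the mass and the flexibility, and $\xi(x)\in\R^6$ contains the tangent and the curvature of the unstressed beam. For $a=(a^1,a^2)$ and $b=(b^1,b^2)$ in $\R^3\times\R^3$ we have set
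$$\ad_ab=(a^2\times b^1+a^1\times b^2,\ a^2\times b^2)=-\ad_ba\ .$$

The energy of the beam controls only the $L^2$ norm of $(v,z)$, while the nonlinear terms are quadratic, and the available theory for (\ref{eq}) is local. Rodriguez and Leugering \cite{RL} proved that a velocity feedback at one end of a clamped beam makes the rest state locally exponentially stable; the size of the region of attraction was then estimated in \cite{ARW}. Rodriguez \cite{Ro} obtained solutions for short times on trees, and local exponential stability on stars. Local controllability results on networks are in \cite{St,LRW}; see \cite{Ro2} for an account of this theory and \cite{LLS,DZ} for linear networks. Global solutions with large data are known for other rod models, for instance the planar inextensible elastica \cite{CM} and viscoelastic rods \cite{AS}. As far as we know, it has remained open whether large solutions of (\ref{eq}) exist for all times, even for one beam, and whether they can be stabilized or controlled.

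Our aim is to answer these questions. We prove the following facts, with no smallness assumption.
\begin{itemize}
\item On every network the problem is globally well posed in the energy space, and $H^1$ regularity is preserved (Theorem \ref{glob}).
\item On a tree, a velocity feedback at all the ends but one makes every solution decay exponentially, at a rate independent of the data (Theorem \ref{stab}).
\item On a tree, loads applied at the same ends steer any state to any other, in a time independent of the two states and at a cost linear in their norms (Theorem \ref{contr}).
\item The last two statements fail as soon as there is a cycle or a second clamped node, whatever loads are applied at the nodes (Theorem \ref{obst}).
\end{itemize}
The problem is stated precisely in Section 2.

We follow the strategy introduced by Guarguaglini and Natalini \cite{GN} for a chemotaxis model. They choose transmission conditions which balance the fluxes and give a sign to the node terms of the energy identity, so that the linear part generates a contraction semigroup. They then estimate differences in time, which still satisfy the node conditions, and recover the space derivatives from the equations. The transmission conditions for beams are discussed in Section 3.

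In \cite{GN} the nonlinear term is absorbed thanks to the smallness of the data. In Section 4 we replace smallness by a structural fact: in (\ref{eq}) two waves interact only in proportion to the difference of their speeds. This is a null condition of the type studied on the line by Tartar \cite{Ta}; see also \cite{AH}, and \cite{Gu} for wave maps. We exploit it through an interaction functional of the kind used in \cite{Bo,PV,Zh}, written so that the system need not be diagonalized. The coefficients may therefore be merely Lipschitz, and the speeds may cross. The time of existence turns out to depend only on the energy, and global existence follows in Section 5.

Finally, Section 6 is about stabilization and control. There we exchange the roles of $t$ and $x$, as in \cite{Zu,LR,DZ}. The resulting estimates are linear, because the cubic terms cancel also in the balance of material momentum, a law found for uniform rods in \cite{MD}. The obstruction due to cycles is topological, like the one met for wave maps in \cite{CKX}.

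\section{Statement of the problem}

Let $G$ be a finite connected graph with nodes $N_\nu$ and oriented arcs $I_i=[0,L_i]$, $i\in\M=\{1,\dots,m\}$, each joining two distinct nodes. We call $\M^\nu$ the set of indices of the arcs meeting at $N_\nu$, and $n_\nu$ their number. We set $\theta_i^\nu=1$ if $N_\nu$ is the point $x=L_i$ of $I_i$, and $\theta_i^\nu=-1$ if it is the point $x=0$.

On each arc we are given Lipschitz functions $\bM_i$, $\bC_i$, $\xi_i$, the first two with values in the symmetric positive definite $6\times6$ matrices. The index $i$ is dropped when possible. We write $y=(v,z)$, $p=\bM v$, $s=\bC z$ and
$$Q=\begin{pmatrix}\bM&0\\0&\bC\end{pmatrix},\quad
J=\begin{pmatrix}0&{\rm Id}\\{\rm Id}&0\end{pmatrix},\quad A=Q^{-1}J\ ,\quad
Py=(-\ad_\xi^Tz,\ \ad_\xi v)\ .$$
Then (\ref{eq}) becomes
\begin{equation}\label{sys}
\cL y:=Qy_t-Jy_x-Py=B(y,y)\qquad\text{on each }I_i\ ,
\end{equation}
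where $B$ is the symmetric bilinear map defined by
$$B(y,y)=(\ad_v^Tp-\ad_s^Tz,\ \ad_sv)\ .$$

At the node $N_\nu$ we consider the vectors $\sv^\nu,\sz^\nu\in\R^{6n_\nu}$ with components $\sv_i=v_i(N_\nu)$ and $\sz_i=\theta_i^\nu z_i(N_\nu)$, $i\in\M^\nu$. The boundary and transmission conditions are
\begin{equation}\label{TC}
(\sv^\nu(t),\sz^\nu(t))\in\Lambda_\nu\qquad\text{for all }\nu\ ,
\end{equation}
where $\Lambda_\nu$ is a linear subspace of $\R^{6n_\nu}\times\R^{6n_\nu}$ such that
\begin{equation}\label{H}
\dim\Lambda_\nu=6n_\nu\ ,\qquad \sv\cdot\sz\le0\quad\text{for all }(\sv,\sz)\in\Lambda_\nu\ .
\end{equation}
The initial condition is
\begin{equation}\label{IC}
y(0)=y_0\in H:=\prod_{i\in\M}L^2(I_i;\R^{12})\ .
\end{equation}
We use on $H$ the norm $\|y\|^2=\sum_i\int_{I_i}Qy\cdot y\,dx$, which is twice the energy. We denote by $D$ the set of the elements of $\prod_iH^1(I_i;\R^{12})$ which satisfy (\ref{TC}).

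Let $\Omega=[a,b]\times I$, where $I$ is a compact subinterval of an arc. We introduce the Banach space
$$X(\Omega)=\{y\in C([a,b];L^2(I))\cap C(I;L^2(a,b)):\ \cL y\in L^2(\Omega)\}\ ,$$
$$[y]=\sup_t\|y(t,\cdot)\|_{L^2}+\sup_x\|y(\cdot,x)\|_{L^2}+\mu\|\cL y\|_{L^2(\Omega)}\ ,\qquad
\mu=\min\{b-a,|I|\}^{1/2}.$$
The interval $[a,b]$ may be replaced by $\R$, in which case $[y]<\infty$ is part of the definition. The norm does not increase under restriction to a smaller rectangle, and
\begin{equation}\label{mu}
\|y\|_{L^2(\Omega)}\le\mu\,[y]\ .
\end{equation}
We set $X[a,b]=\prod_iX([a,b]\times I_i)$, with the sum of the norms.

A \emph{solution} on $[a,b]$ is an element of $X[a,b]$ which satisfies (\ref{sys}) in the sense of distributions and (\ref{TC}) for a.e.\ $t$. Uniqueness is always meant in this class, which contains the $H^1$ and the classical solutions of \cite{RL,Ro,LRW}. Unless otherwise stated, constants depend only on the network, its coefficients and the spaces $\Lambda_\nu$.

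\section{Transmission conditions}

Since $\sz_i$ is the load exerted by the node on the $i$-th beam, $\sv^\nu\cdot\sz^\nu$ is the power supplied at $N_\nu$. Thus (\ref{H}) says that the node produces no energy and imposes six conditions for each beam. Let us check that the usual joints have these properties.

The configuration of a beam consists of its centerline $\br(t,x)\in\R^3$ and of the rotation $\bR(t,x)\in SO(3)$ of its sections. It is related to $y$ by
\begin{equation}\label{conf}
g_t=g\,\widehat v\ ,\quad g_x=g\,\widehat{(\xi+s)}\ ,\qquad
g=\begin{pmatrix}\bR&\br\\0&1\end{pmatrix},\quad
\widehat a=\begin{pmatrix}a^2\times{}&a^1\\0&0\end{pmatrix},
\end{equation}
and one has $\widehat a\,\widehat b-\widehat b\,\widehat a=\widehat{\ad_ab}$. The node $N_\nu$ is a \emph{rigid joint} if, for some fixed rotations $O_i$,
\begin{equation}\label{joint}
\br_i(t,N_\nu)\ \text{ and }\ \bR_i(t,N_\nu)\,O_i^T\quad\text{do not depend on }i\in\M^\nu .
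\end{equation}
Put $U_i=\diag(O_i^T,O_i^T)$, with $U_i={\rm Id}$ when $n_\nu=1$. Differentiating (\ref{joint}) and balancing the loads, we are led to the conditions
\begin{equation}\label{kin}
\sv_i=U_iV\quad\text{for some }V\in\R^6\text{ and all }i\in\M^\nu ,
\end{equation}
\begin{equation}\label{dyn}
\sum_{i\in\M^\nu}U_i^T\sz_i=-K_\nu V\ .
\end{equation}
Here $K_\nu$ is a symmetric nonnegative matrix which represents a velocity feedback; the joint is \emph{undamped} if $K_\nu=0$. These relations define a space of dimension $6n_\nu$, on which $\sv\cdot\sz=-K_\nu V\cdot V$. At a \emph{clamped} joint (\ref{dyn}) is replaced by $V=0$, and (\ref{H}) holds again.

The conditions of \cite{GN} correspond to viscous joints,
$$U_i^T\sz_i=\sum_{j\in\M^\nu}K_{ij}(U_j^T\sv_j-U_i^T\sv_i)\ ,\qquad K_{ij}=K_{ji}\ge0\ ,$$
for which $\sv\cdot\sz=-\frac12\sum_{i,j}K_{ij}|U_j^T\sv_j-U_i^T\sv_i|^2$. They are admitted as well.

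The next fact is classical, see \cite{LZM}; we include the short proof.

\begin{prop}\label{semi}
The operator $\A y=Q^{-1}(Jy_x+Py)$, with domain $D$, generates a contraction semigroup $\T(t)$ on $H$.
\end{prop}

\begin{proof}
The domain is dense. Since $Py\cdot y=0$, for $y\in D$ we have
$$(\A y,y)=\sum_{i\in\M}\big(v_i\cdot z_i(L_i)-v_i\cdot z_i(0)\big)=\sum_\nu\sv^\nu\cdot\sz^\nu\le0\ .$$
Given $f\in H$, the $H^1$ solutions of the ordinary differential equations $y-Q^{-1}(Jy_x+Py)=f$ form an affine space of dimension $12m$. Conditions (\ref{TC}) are $\sum_\nu6n_\nu=12m$ linear equations on this space. By dissipativity, for $f=0$ they have only the zero solution, so they are solvable for every $f$. Hence $\A$ is m-dissipative, and the claim follows \cite{CH}.
\end{proof}

\section{Local existence}

We begin with the algebraic properties of the nonlinear term.

\begin{lemma}\label{alg}
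For all $y,\tilde y\in\R^{12}$ and all $x$,
\begin{equation}\label{canc}
y\cdot B(y,y)=0\ ,\qquad A^{-1}y\cdot B(y,y)=0\ ,
\end{equation}
\begin{equation}\label{null}
|B(y,\tilde y)|\le C\,|y\otimes A\tilde y-Ay\otimes\tilde y|\ .
\end{equation}
\end{lemma}

\begin{proof}
We have $A^{-1}y=JQy=(s,p)$. The two products in (\ref{canc}) are
$$p\cdot\ad_vv-z\cdot\ad_sv+z\cdot\ad_sv\ ,\qquad p\cdot\ad_vs-z\cdot\ad_ss+p\cdot\ad_sv\ ,$$
and they vanish by antisymmetry. Next,
$$2B(y,\tilde y)=\big((\ad^T_{\tilde v}p-\ad^T_{\tilde s}z)-(\ad_s^T\tilde z-\ad_v^T\tilde p),\ \ad_s\tilde v-\ad_v\tilde s\big)\ .$$
The three differences on the right are fixed linear functions of
$$p\otimes\tilde v-z\otimes\tilde s\ ,\qquad s\otimes\tilde z-v\otimes\tilde p\ ,\qquad s\otimes\tilde v-v\otimes\tilde s\ ,$$
respectively. These are three of the four blocks of the tensor
$$Qy\otimes J\tilde y-Jy\otimes Qy^{\sim}\ ,\qquad Qy^{\sim}:=Q\tilde y\ ,$$
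which equals $(Q\otimes Q)(y\otimes A\tilde y-Ay\otimes\tilde y)$ because $J=QA$.
\end{proof}

The matrices $QA^k$ are symmetric and Lipschitz in $x$. We set $e_k(y)=\frac12QA^ky\cdot y$, so that $e_0$ is the energy density, $e_1=v\cdot z$ and $e_{-1}=p\cdot s$. Let $y\in H^1(\Omega)$. Multiplying $Qy_t-Jy_x=Py+\cL y$ by $A^ky$ we obtain
\begin{equation}\label{id}
\partial_te_k-\partial_xe_{k+1}=A^ky\cdot\cL y+S_k(x)y\cdot y\ ,\qquad k=-1,0,1\ ,
\end{equation}
where $S_ky\cdot y=A^ky\cdot Py-\frac12(QA^{k+1})_x\,y\cdot y$. These forms are bounded, and the one with $k=0$ vanishes.

To use (\ref{id}) for $y\in X(\Omega)$ we regularize in time only. For $b'<b$ and small $h>0$ let
\begin{equation}\label{stek}
y^h(t,x)=\frac1h\int_t^{t+h}y(r,x)\,dr\ ,\qquad (t,x)\in\Omega'=[a,b']\times I\ .
\end{equation}
Then $\cL y^h=(\cL y)^h$ and $y^h_t\in L^2$, so that $y^h_x\in L^2$ by the definition of $\cL$. Hence $y^h\in H^1(\Omega')$. Moreover $y^h\to y$ in $X(\Omega')$; the convergence in $L^2(a,b')$ is uniform in $x$ because $\{y(\cdot,x):x\in I\}$ is compact in $L^2(a,b)$. Letting $h\to0$ and then $b'\to b$, we may therefore prove the integral estimates below for $y\in H^1(\Omega)$ only.

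In particular, every $y\in X[a,b]$ satisfies, for $a\le t\le b$,
\begin{equation}\label{en}
\frac12\|y(t)\|^2-\int_a^t\sum_\nu\sv^\nu\cdot\sz^\nu\,dr=\frac12\|y(a)\|^2+\sum_{i\in\M}\int_a^t\!\!\int_{I_i}y\cdot\cL y\,dx\,dr\ .
\end{equation}

The traces at the nodes are controlled without using the transmission conditions.

\begin{lemma}\label{trace}
Let $\Omega=[a,b]\times I_i$ and $y\in X(\Omega)$. Then
$$\sup_x\|y(\cdot,x)\|_{L^2}^2\le C\Big(\sup_t\|y(t,\cdot)\|_{L^2}^2+\|y\|_{L^2(\Omega)}^2+\|A^{-1}y\cdot\cL y\|_{L^1(\Omega)}\Big)\ .$$
\end{lemma}

\begin{proof}
Let $\Phi(x)=\int_a^be_0\,dt$. By (\ref{id}) with $k=-1$, the right hand side bounds $\int_{I_i}|\Phi'|\,dx$. It also bounds the mean value of $\Phi$.
\end{proof}

The following estimate is the core of the paper.

\begin{prop}\label{bil}
There is $C_0$, independent of the rectangle $\Omega$, such that
$$\|B(y,w)\|_{L^2(\Omega)}\le C_0\,[y]\,[w]\qquad\text{for all }y,w\in X(\Omega)\ .$$
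\end{prop}

\begin{proof}
By (\ref{stek}) and Fatou's lemma we may assume that $\Omega=[a,b]\times[x_0,x_1]$ is bounded and that $y,w\in H^1(\Omega)$. We write $e_k=e_k(y)$, $\tilde e_k=e_k(w)$ and
$$\rho=\partial_te_1-\partial_xe_2\ ,\qquad\tilde\rho=\partial_t\tilde e_0-\partial_x\tilde e_1\ .$$
By (\ref{id}) and (\ref{mu}),
\begin{equation}\label{b1}
\sup_t\|e_1(t,\cdot)\|_{L^1}+\sup_x\|e_2(\cdot,x)\|_{L^1}+\|\rho\|_{L^1(\Omega)}\le C[y]^2\ ,
\end{equation}
\begin{equation}\label{b2}
\sup_t\|\tilde e_0(t,\cdot)\|_{L^1}+\sup_x\|\tilde e_1(\cdot,x)\|_{L^1}+\|\tilde\rho\|_{L^1(\Omega)}\le C[w]^2\ .
\end{equation}
The functional
$$\Psi(t)=\iint_{x_0<x<x'<x_1}e_1(t,x)\,\tilde e_0(t,x')\,dx\,dx'$$
is absolutely continuous, and
\begin{align*}
\Psi'(t)={}&\int_{x_0}^{x_1}(e_2\tilde e_0-e_1\tilde e_1)\,dx
-e_2(t,x_0)\int_{x_0}^{x_1}\tilde e_0\,dx+\tilde e_1(t,x_1)\int_{x_0}^{x_1}e_1\,dx\\
&+\iint_{x<x'}\big(\rho(t,x)\,\tilde e_0(t,x')+e_1(t,x)\,\tilde\rho(t,x')\big)\,dx\,dx'\ .
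\end{align*}
We integrate in time. By (\ref{b1}) and (\ref{b2}), $\Psi$ and the integrals of the last three terms are bounded by $C[y]^2[w]^2$. Therefore
$$\iint_\Omega(e_2\tilde e_0-e_1\tilde e_1)\,dx\,dt\le C[y]^2[w]^2\ .$$
We add the inequality obtained by exchanging $y$ and $w$. In the scalar product $Q\otimes Q$ we have
$$|y\otimes Aw-Ay\otimes w|^2_{Q\otimes Q}=4\,(e_2\tilde e_0+e_0\tilde e_2-2e_1\tilde e_1)\ ,$$
and the claim follows from (\ref{null}).
\end{proof}

Summing over the arcs, the same estimate holds in $X[a,b]$. Now we turn to the linear problems. Let $\tau_0=\min_iL_i$. We denote by $\|f\|_2$ the sum over $i$ of the norms of $f_i$ in $L^2((a,b)\times I_i)$.

\begin{prop}\label{lin}
Let $\tau=b-a\le\tau_0$, $w_a\in H$ and $\|f\|_2<\infty$.

{\rm(i)} There is a unique $w\in X[a,b]$ which satisfies (\ref{TC}), $w(a)=w_a$ and $\cL w=f$. It is given by
\begin{equation}\label{duh}
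w(t)=\T(t-a)w_a+\int_a^t\T(t-r)\,Q^{-1}f(r)\,dr\ ,
\end{equation}
and $[w]\le C_1(\|w_a\|+\tau^{1/2}\|f\|_2)$.

{\rm(ii)} Let $u\in X[a,b]$ and $2C_0C_1\tau^{1/2}[u]\le1$. Then there is a unique $w\in X[a,b]$ which satisfies (\ref{TC}), $w(a)=w_a$ and $\cL w=B(u,w)+f$. Moreover
$$[w]\le2C_1(\|w_a\|+\tau^{1/2}\|f\|_2)\ .$$
\end{prop}

\begin{proof}
Let $w\in X[a,b]$ be a solution in (i). The node term in (\ref{en}) is nonnegative, so
$$\sup_t\|w(t)\|\le C(\|w_a\|+\tau^{1/2}\|f\|_2)\ .$$
Lemma \ref{trace} and the equality $\mu=\tau^{1/2}$ then give the bound for $[w]$, and so uniqueness. If $w_a\in D$ and $f\in C^1([a,b];H)$, the function (\ref{duh}) belongs to $C([a,b];D)\cap C^1([a,b];H)\subset X[a,b]$ and solves the problem \cite{CH}. The general case follows by density.

For (ii), consider the map which sends $\tilde w\in X[a,b]$ to the solution of (i) with source $B(u,\tilde w)+f$. By Proposition \ref{bil} it is a contraction with constant $1/2$.
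\end{proof}

\begin{theo}\label{loc} {\it (Local existence)}
For $\varrho>0$ let
$$\tau=\tau(\varrho)=\min\{\tau_0,(8C_0C_1^2\varrho)^{-2}\}\ .$$
If $\|y_0\|\le\varrho$, problem (\ref{sys})--(\ref{IC}) has a solution $y$ on $[0,\tau]$, and $[y]\le2C_1\|y_0\|$. If $\tilde y$ is the solution with datum $\tilde y_0$, $\|\tilde y_0\|\le\varrho$, then
\begin{equation}\label{lip}
[y-\tilde y]\le2C_1\|y_0-\tilde y_0\|\ .
\end{equation}
Two solutions with the same datum coincide on any interval where both are defined.
\end{theo}

\begin{proof}
To each $u$ in the ball $[u]\le2C_1\|y_0\|$ of $X[0,\tau]$ we associate the solution given by Proposition \ref{lin}(i) with datum $y_0$ and source $B(u,u)$. Its norm is at most
$$C_1\|y_0\|+4C_0C_1^3\tau^{1/2}\|y_0\|^2\le2C_1\|y_0\|\ .$$
Since $B(u,u)-B(\tilde u,\tilde u)=B(u+\tilde u,u-\tilde u)$, this map has Lipschitz constant at most $4C_0C_1^2\tau^{1/2}\varrho\le1/2$. Its fixed point is the solution.

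The difference $w$ of two solutions satisfies $\cL w=B(y+\tilde y,w)$ and (\ref{TC}), so Proposition \ref{lin}(ii) gives (\ref{lip}). For two arbitrary solutions, the hypothesis of Proposition \ref{lin}(ii) holds on all sufficiently short subintervals, and this gives uniqueness.
\end{proof}

\section{Global existence}

The time $\tau$ in Theorem \ref{loc} depends only on the energy. To extend the solution we need just the first of the following propositions; the second one propagates the regularity.

\begin{prop}\label{I}
Every solution satisfies
\begin{equation}\label{diss}
\frac12\|y(t)\|^2+\int_0^t\Gamma(r)\,dr=\frac12\|y_0\|^2\ ,\qquad\Gamma:=-\sum_\nu\sv^\nu\cdot\sz^\nu\ge0\ .
\end{equation}
\end{prop}

\begin{proof}
This follows from (\ref{en}), (\ref{canc}) and (\ref{H}).
\end{proof}

So, if $\|y_0\|\le\varrho$, we can apply Theorem \ref{loc} on all the intervals $[t_n,t_{n+1}]$, $t_n=n\tau(\varrho)$. The pieces agree at the times $t_n$, and they form a solution on $[0,+\infty)$.

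\begin{prop}\label{II}
If $y_0\in D$, then $y\in C([0,+\infty);D)\cap C^1([0,+\infty);H)$. The function $w=y_t$ satisfies $\cL w=2B(y,w)$ and (\ref{TC}), and
\begin{equation}\label{wn}
[w]\le2C_1\|w(t_n)\|\qquad\text{on }[t_n,t_{n+1}]\ .
\end{equation}
Moreover, at each time,
\begin{equation}\label{ell}
\|y_t\|\le C(1+\varrho)\|y\|_{H^1}\ ,\qquad\|y\|_{H^1}\le C(1+\varrho)^2(\|y\|+\|y_t\|)\ .
\end{equation}
\end{prop}

\begin{proof}
Let $y_1=\A y_0+Q^{-1}B(y_0,y_0)\in H$, and let $\bar y(t)=y_0$ for all $t$. The function $u=y-\bar y$ satisfies (\ref{TC}), $u(0)=0$ and
$$\cL u=B(y+\bar y,u)+Qy_1\ .$$
For small $h$, Proposition \ref{lin}(ii) gives $[u]\le Ch\|y_1\|$ on $[0,h]$. Then, by (\ref{duh}) and Proposition \ref{bil},
\begin{equation}\label{start}
y(h)-y_0=\int_0^h\T(h-r)y_1\,dr+O(h^{3/2})=hy_1+o(h)\quad\text{in }H\ .
\end{equation}

Now we work on $[0,\tau]$. Let $y_h=y(\cdot+h)$ and $w_h=(y_h-y)/h$. The norms $[y]$ and $[y_h]$ are at most $2C_1\varrho$, so Proposition \ref{lin}(ii) applies with $u=2y$ and with $u=y_h+y$. Let $w$ be the solution of $\cL w=2B(y,w)$, (\ref{TC}), $w(0)=y_1$. The difference $w_h-w$ satisfies (\ref{TC}) and
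$$\cL(w_h-w)=B(y_h+y,w_h-w)+B(y_h-y,w)\ .$$
Hence
$$[w_h-w]\le C\big(\|w_h(0)-y_1\|+[y_h-y]\,[w]\big)\ ,$$
which tends to zero by (\ref{start}) and (\ref{lip}). Thus $y\in C^1([0,\tau];H)$, $y_t=w$, and (\ref{wn}) holds for $n=0$.

The space derivative is given by the equation, $Jy_x=Qy_t-Py-B(y,y)$. The right hand side is continuous in time with values in $L^1$. So $y$ is continuous with values in $W^{1,1}\subset L^\infty$, and
$$\|y\|_{L^\infty}\le C(1+\varrho)(\|y\|+\|y_t\|)\ .$$
Then the right hand side is continuous with values in $L^2$, and (\ref{ell}) follows. By continuity (\ref{TC}) holds for every $t$. In particular $y(\tau)\in D$, and we can iterate.
\end{proof}

Next we go back to the position and the rotation of the beams. Here we make no assumption on the loads at the nodes.

\begin{prop}\label{III}
Let $y\in X[0,T]$ satisfy (\ref{sys}). Let $g_0$ be a configuration of class $H^1$ on each arc, with $\partial_xg_0=g_0\widehat{(\xi+s(0))}$. Then there is a unique continuous configuration $g$ which satisfies (\ref{conf}) and $g(0)=g_0$. It solves, in the sense of distributions, the equations of Reissner and Simo
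\begin{equation}\label{RS}
(\bR p^1)_t=(\bR z^1)_x\ ,\qquad(\bR p^2)_t+\br_t\times\bR p^1=(\bR z^2)_x+\br_x\times\bR z^1\ .
\end{equation}
If (\ref{kin}) holds at a node and $g_0$ satisfies (\ref{joint}) there, then so does $g(t)$ for all $t$.
\end{prop}

\begin{proof}
For each $x$ we define $g$ by $g_t=g\widehat v$, $g(0)=g_0$. It is continuous, since $v\in C(I_i;L^2(0,T))$. Let $g^h$ be defined in the same way by the average $v^h$ in (\ref{stek}); then $g^h\to g$ uniformly on $\Omega'$. With $\eta=\xi+s$, the second equation in (\ref{eq}) gives
$$\eta^h_t=v^h_x+\ad_{\eta^h}v^h+r^h\ ,\qquad r^h=(\ad_\eta v)^h-\ad_{\eta^h}v^h\to0\ \text{ in }L^1(\Omega')\ .$$
Therefore $k^h=g^h_x-g^h\widehat{\eta^h}$ solves $k^h_t=k^h\widehat{v^h}-g^h\widehat{r^h}$, and $k^h(0)\to0$ in $L^1(I_i)$. We apply Gronwall's lemma at each $x$, using the bound for $\sup_x\|v^h(\cdot,x)\|_{L^1}$, and we obtain $\sup_t\|k^h(t)\|_{L^1}\to0$. This proves (\ref{conf}).

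Now $\bR\in H^1\cap L^\infty$ on $(0,T)\times I_i$. We may thus multiply the two halves of the first equation in (\ref{eq}) by $\bR$, which gives (\ref{RS}). Finally, under (\ref{kin}), all the matrices $g_i(t,N_\nu)\diag(O_i^T,1)$, $i\in\M^\nu$, solve the same equation $\gamma'=\gamma\widehat V$.
\end{proof}

In particular, the cycles of a frame with rigid joints remain closed. Collecting Theorem \ref{loc} and Propositions \ref{I} and \ref{II}, and observing that the number of steps needed to reach the time $t$ is at most $1+C(1+\varrho^2)t$, we obtain our first main result.

\begin{theo}\label{glob} {\it (Global existence)}
Let $G$ be any network and assume (\ref{H}). For every $y_0\in H$, problem (\ref{sys})--(\ref{IC}) has a unique solution on $[0,+\infty)$, and this solution satisfies (\ref{diss}). If $\|y_0\|,\|\tilde y_0\|\le\varrho$, then
$$\|y(t)-\tilde y(t)\|\le Ce^{C(1+\varrho^2)t}\,\|y_0-\tilde y_0\|\ .$$
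If moreover $y_0\in D$, then $y\in C([0,+\infty);D)\cap C^1([0,+\infty);H)$ and
$$\|y(t)\|_{H^1}\le C(1+\varrho)^3e^{C(1+\varrho^2)t}\,\|y_0\|_{H^1}\ .$$
\end{theo}

\section{Stabilization and control}

Let $\beta(x)$ be the square root of the largest eigenvalue of $\bM\bC$, that is, the inverse of the smallest wave speed. Then
\begin{equation}\label{beta}
|e_{-1}|=|\bM v\cdot\bC z|\le\beta\,e_0\ .
\end{equation}
Given $\Omega=[a,b]\times I$ and an end point $x_0$ of $I$, we set
$$\delta(x)=\Big|\int_{x_0}^x\beta\Big|\ ,\qquad\Delta=\{(t,x)\in\Omega:\ a+\delta(x)<t<b-\delta(x)\}\ .$$

\begin{lemma}\label{side}
Let $y\in X(\Omega)$ and suppose that $A^{-1}y\cdot\cL y=0$ a.e.\ in $\Delta$. Then, whenever $2\delta(x)<b-a$,
$$\int_{a+\delta(x)}^{b-\delta(x)}|y(t,x)|^2\,dt\le C\int_a^b|y(t,x_0)|^2\,dt\ ,$$
with $C$ independent of $\Omega$. This applies to all the solutions of (\ref{sys}) and of $\cL y=0$.
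\end{lemma}

\begin{proof}
Suppose that $x_0$ is the left end point; the other case is symmetric. Let $\Phi(x)=\int_{a+\delta}^{b-\delta}e_0\,dt$. For an arbitrary $y\in H^1(\Omega)$, identity (\ref{id}) with $k=-1$ gives
$$\Phi'=(e_{-1}-\beta e_0)\big|_{t=b-\delta}-(e_{-1}+\beta e_0)\big|_{t=a+\delta}
-\int_{a+\delta}^{b-\delta}\big(A^{-1}y\cdot\cL y+S_{-1}y\cdot y\big)\,dt\ .$$
By (\ref{beta}) the first two terms give a nonpositive contribution, so
$$\Phi(x)\le\Phi(x_0)+C\int_{x_0}^x\Phi+\|A^{-1}y\cdot\cL y\|_{L^1(\Delta)}\ .$$
This inequality extends to $X(\Omega)$ by (\ref{stek}), and Gronwall's lemma gives the estimate. The last assertion follows from (\ref{canc}).
\end{proof}

In the next two theorems $G$ is a tree. We fix a node $N_0$, the \emph{root}, and we call \emph{ends} the other nodes with $n_\nu=1$. We denote by $d(x)$ the integral of $\beta$ along the path from the root to the point $x\in G$, and we set $T_*=\max_Gd$.

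\begin{theo}\label{stab} {\it (Global stabilization)}
Let $G$ be a tree. At the root, impose any condition satisfying (\ref{H}). At the other nodes impose (\ref{kin}), (\ref{dyn}), with $K_\nu$ positive definite at every end. Then there are $C,\omega>0$ such that, for all $y_0\in H$ and $t\ge0$,
\begin{equation}\label{dec}
\|y(t)\|\le Ce^{-\omega t}\|y_0\|\ .
\end{equation}
If $y_0\in D$ and $\|y_0\|\le\varrho$, then $\|y(t)\|_{H^1}\le C(\varrho)\,e^{-\omega t}\|y_0\|_{H^1}$, with the same $\omega$.
\end{theo}

\begin{proof}
Let $T=2T_*+1$ and $W(x)=[T_*-d(x),\,T-T_*+d(x)]\subset[0,T]$. We claim that, at every point of every arc,
\begin{equation}\label{obs}
\int_{W(x)}|y(t,x)|^2\,dt\le C\int_0^T\Gamma\,dt\ .
\end{equation}
At an end we have $|y|^2\le C|V|^2\le C\Gamma$, so (\ref{obs}) holds there. By Lemma \ref{side}, if it holds at the point of an arc which is farthest from the root, then it holds on the whole arc. At a node which is neither an end nor the root, (\ref{kin}) and (\ref{dyn}) express the trace of $y$ on the arc leading to the root as a linear function of its traces on the other arcs. The claim follows by induction, starting from the ends.

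Every $W(x)$ contains $[T_*,T_*+1]$. Integrating (\ref{obs}) over $G$ and using (\ref{diss}), we find
$$\|y(T)\|^2\le\int_{T_*}^{T_*+1}\|y(t)\|^2\,dt\le C\big(\|y_0\|^2-\|y(T)\|^2\big)\ .$$
The constant does not depend on $y_0$, so (\ref{dec}) follows by iteration. The same proof applies to the solutions of $\cL y=0$, and gives $\|\T(t)\|\le Ce^{-\omega t}$.

Let now $y_0\in D$, $w=y_t$ and $t_n=n\tau(\varrho)$. On $[t_n,t_{n+1}]$, Proposition \ref{bil}, Theorem \ref{loc}, (\ref{wn}) and (\ref{dec}) yield
$$\|B(y,w)\|_2\le C\varrho\,e^{-\omega t_n}\|w(t_n)\|\ .$$
By Duhamel's formula, the numbers $\alpha_n=e^{\omega t_n}\|w(t_n)\|$ satisfy
$$\alpha_n\le C\alpha_0+C\varrho\sum_{k<n}e^{-\omega t_k}\alpha_k\ .$$
Since $\sum_ke^{-\omega t_k}<\infty$, the discrete Gronwall lemma gives $\alpha_n\le C(\varrho)\alpha_0$. We conclude by (\ref{wn}) and (\ref{ell}).
\end{proof}

For the control problem we have to solve (\ref{sys}) with $x$ as the evolution variable.

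\begin{prop}\label{sideCP}
Let $x_0$ be an end point of $I_i$.

{\rm(i)} For every $\phi\in L^2(\R;\R^{12})$ there is $y\in X(\R\times I_i)$ which satisfies (\ref{sys}) and $y(\cdot,x_0)=\phi$. Moreover $\sup_x\|y(\cdot,x)\|_{L^2}\le C\|\phi\|_{L^2}$.

{\rm(ii)} If $y,\tilde y\in X([a,b]\times I_i)$ satisfy (\ref{sys}) and have the same trace at $x_0$, then they coincide in $\Delta$.
\end{prop}

\begin{proof}
Suppose that $x_0=0$; the other case is symmetric. We first consider the linear problem $\cL y=f$, $y(\cdot,x_1)=\phi$, on a strip $\R\times I$ with $I=[x_1,x_1+\sigma]\subset I_i$. Let $Y(\zeta,x)$ and $F(\zeta,x)$ be the Fourier transforms in time of $y$ and $f$. The problem becomes the ordinary differential equation
$$Y_x=J(\mathrm i\zeta QY-PY-F)\ .$$
Since $QJQ$ is symmetric, $|\partial_x(QY\cdot\overline Y)|\le C(|Y|^2+|Y||F|)$ uniformly in $\zeta$. So there is a solution $y\in C(I;L^2(\R))$, with
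$$\sup_x\|y(\cdot,x)\|_{L^2}\le C(\|\phi\|_{L^2}+\sigma^{1/2}\|f\|_{L^2})\ .$$
If the transforms of $\phi$ and $f$ vanish for large $|\zeta|$, then $y\in H^1(\R\times I)$. In this case, integrating (\ref{id}) with $k=0$ from $t=-\infty$, we get
$$\sup_t\|y(t,\cdot)\|_{L^2}^2\le C\Big(\sup_x\|y(\cdot,x)\|_{L^2}^2+\|y\|_{L^2}\|f\|_{L^2}\Big)\ .$$
By density, for all $\phi$ and $f$ we have $y\in X(\R\times I)$ and
\begin{equation}\label{slin}
[y]\le C(\|\phi\|_{L^2}+\sigma^{1/2}\|f\|_{L^2})\ .
\end{equation}

(i) With (\ref{slin}) in place of Proposition \ref{lin}(i), the contraction argument of Theorem \ref{loc} solves (\ref{sys}) on a strip whose width depends only on a bound for the $L^2(\R)$ norm of the datum. By Lemma \ref{side}, with $a\to-\infty$ and $b\to+\infty$, we have $\|y(\cdot,x)\|_{L^2}\le C\|\phi\|_{L^2}$ as long as the solution is defined. Hence finitely many steps cover $I_i$.

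(ii) Let $w=y-\tilde y$, and suppose that $w(\cdot,x_1)$ vanishes on the section of $\Delta$ at $x_1$. Let $\Delta'=\Delta\cap\{x_1<x<x_1+\sigma\}$, and let $f$ be equal to $B(y+\tilde y,w)$ in $\Delta'$ and to zero elsewhere. Let $w'$ be the solution of the linear problem above with source $f$ and $\phi=0$. Lemma \ref{side}, applied to $w-w'$, shows that $w=w'$ in $\Delta'$. Then, by Proposition \ref{bil} and (\ref{slin}),
$$\|f\|_{L^2}\le C_0\,[y+\tilde y]\,[w']\le C\sigma^{1/2}\,[y+\tilde y]\,\|f\|_{L^2}\ .$$
If $\sigma$ is small, independently of $x_1$, this forces $f=0$ and so $w=0$ in $\Delta'$. We conclude in finitely many steps.
\end{proof}

\begin{theo}\label{contr} {\it (Global exact controllability)}
Let $G$ be a tree and $T>2T_*$. Suppose that the root is a clamped or an undamped rigid joint, and that the other nodes, except the ends, are undamped rigid joints. Then for all $y_0,y_T\in H$ there are controls $h_\nu\in L^2(0,T;\R^6)$ such that the problem with initial datum $y_0$ and with the conditions $\sz^\nu=h_\nu$ at the ends has a unique solution on $[0,T]$, and $y(T)=y_T$. Moreover
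$$\sum_\nu\|h_\nu\|_{L^2(0,T)}\le C(T)\,(\|y_0\|+\|y_T\|)\ .$$
\end{theo}

\begin{proof}
We adapt the construction of \cite{LR}. Fix $T_1\in(T_*,T/2)$. With the conditions $\sz^\nu=0$ at the ends, the problem is invariant under $(t,v,z)\mapsto(-t,-v,z)$. So Theorem \ref{glob} provides a solution $y^-$ on $[-T_1,T_1]$ with $y^-(0)=y_0$, and a solution $y^+$ on $[T-T_1,T+T_1]$ with $y^+(T)=y_T$. By (\ref{diss}), (\ref{canc}) and Lemma \ref{trace}, their traces at the nodes are bounded in $L^2$ by $C(T)\|y_0\|$ and $C(T)\|y_T\|$. Consider the disjoint intervals
$$W^-(x)=\{|t|<T_1-d(x)\}\ ,\qquad W^+(x)=\{|t-T|<T_1-d(x)\}\ .$$

Moving away from the root, we construct on each arc a solution $y_i\in X(\R\times I_i)$ of (\ref{sys}) such that
\begin{equation}\label{match}
y_i(t,x)=y_i^\pm(t,x)\qquad\text{for }t\in W^\pm(x)\ .
\end{equation}
Let $N_\nu$ be the root, or a node which is not an end and such that the solution is already defined on the arc leading from $N_\nu$ to the root. We choose the traces at $N_\nu$ on the remaining arcs as follows.
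\begin{itemize}
\item For $t\in W^\pm(N_\nu)$ we take the traces of $y^\pm$. By (\ref{match}) the conditions at $N_\nu$ hold at these times.
\item For the other values of $t$, at the root we take zero. At another node, we define the velocities by (\ref{kin}); we set $\sz_j=0$ on all the remaining arcs but one, and on this last arc we define $\sz_j$ by (\ref{dyn}).
\end{itemize}
These traces belong to $L^2(\R)$. Proposition \ref{sideCP}(i) gives the solutions on the new arcs, and Proposition \ref{sideCP}(ii) gives (\ref{match}).

Since $T_1>T_*$, (\ref{match}) holds on the whole of $G$ for $t$ near $0$ and near $T$. Hence $y(0)=y_0$ and $y(T)=y_T$. We let $h_\nu$ be the traces $\sz^\nu$ of $y$ at the ends. At each step the new traces are bounded linearly by the previous ones and by those of $y^\pm$, which gives the estimate for the controls. The difference of two solutions with the same controls satisfies $\sz^\nu=0$ at the ends, so uniqueness follows as in Theorem \ref{loc}.
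\end{proof}

When the root is clamped, the strain determines the configuration of a tree through (\ref{conf}). Theorem \ref{contr} then connects any two configurations of finite energy which respect the joints and the clamp, with arbitrary initial and final velocities.

It remains to show that the assumptions on the graph are needed.

\begin{theo}\label{obst} {\it (Obstruction)}
Suppose that all the nodes are rigid joints, some of them possibly clamped, and that there is an unstressed configuration $g^*$, $g^*_x=g^*\widehat\xi$, which satisfies (\ref{joint}). Suppose that $G$ contains a cycle, or that two nodes are clamped. Then there are $c>0$ and a datum $y_0\in D$, arising from a configuration which agrees with $g^*$ near the nodes, with the following property. If $y\in X[0,T]$ satisfies (\ref{sys}), $y(0)=y_0$ and (\ref{kin}), with $V=0$ at the clamped nodes, then $\|y(t)\|\ge c$ for all $t\in[0,T]$.
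\end{theo}

\begin{proof}
Let $\ell$ be a simple cycle, or a simple path joining two clamped nodes, and let $I_j$ be one of its arcs. Let $\vartheta$ be a smooth function on $I_j$, equal to $0$ near one end point and to $2\pi$ near the other. We denote by $E(\vartheta)$ the rotation of angle $\vartheta$ about a fixed axis. We take $v_0=0$, $\br_0=\br^*$, and $\bR_0=\bR^*E(\vartheta)$ on $I_j$, $\bR_0=\bR^*$ elsewhere. The corresponding strain is Lipschitz and vanishes near the nodes, so $y_0\in D$.

Let $g$ be given by Proposition \ref{III}. By (\ref{joint}), the function $Z=\bR\,\bR^{*T}$ is continuous on $[0,T]\times G$, and it equals the identity at the clamped nodes. Hence the restriction of $Z(t,\cdot)$ to $\ell$ is a loop in $SO(3)$, whose homotopy class does not depend on $t$. At $t=0$ this loop is $\bR^*E(\vartheta)\bR^{*T}$. Deforming $\bR^*$ to a constant on $I_j$, we see that it is homotopic to a full turn, so it is not contractible.

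A noncontractible loop lifts to a path joining two antipodal unit quaternions. The integral of its angular speed is therefore at least $2\pi$. By (\ref{conf}) the angular speed of $x\mapsto Z(t,x)$ is $|s^2|$, where $s^2$ is the second half of $s$. Thus
$$2\pi\le\int_\ell|s^2(t,x)|\,dx\le C\|y(t)\|\ .\qedhere$$
\end{proof}

Consider finally a frame with rigid joints which has an unstressed configuration. If it is a tree with at most one clamped node, we take this node, when present, as the root. Theorems \ref{stab}, \ref{contr} and \ref{obst} then show that the frame can be brought to its unstressed rest state from every initial state, by loads applied at its nodes, if and only if it is a tree with at most one clamped node.

\begin{thebibliography}{99}

\bibitem{AS} S. S. Antman, T. I. Seidman, The parabolic-hyperbolic system governing the spatial motion of nonlinearly viscoelastic rods, Arch. Ration. Mech. Anal. 175 (2005).

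\bibitem{AH} D. Aregba-Driollet, B. Hanouzet, Cauchy problem for one-dimensional semilinear hyperbolic systems: global existence, blow up, J. Differential Equations 125 (1996).

\bibitem{ARW} M. Artola, C. Rodriguez, A. Wynn, R. Palacios, G. Leugering, Optimisation of region of attraction estimates for the exponential stabilisation of the intrinsic geometrically exact beam model, Proc. 60th IEEE Conference on Decision and Control, 2021.

\bibitem{Bo} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux d\'eriv\'ees partielles, 1987.

\bibitem{CM} R. E. Caflisch, J. H. Maddocks, Nonlinear dynamical theory of the elastica, Proc. Roy. Soc. Edinburgh Sect. A 99 (1984).

\bibitem{CH} T. Cazenave, A. Haraux, An Introduction to Semilinear Evolution Equations, Oxford University Press, 1998.

\bibitem{CKX} J.-M. Coron, J. Krieger, S. Xiang, Global controllability and stabilization of the wave maps equation from a circle to a sphere, preprint, 2023.

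\bibitem{DZ} R. D\'ager, E. Zuazua, Wave Propagation, Observation and Control in 1-d Flexible Multi-structures, Springer, 2006.

\bibitem{Gu} C. H. Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, Comm. Pure Appl. Math. 33 (1980).

\bibitem{GN} F. R. Guarguaglini, R. Natalini, Global smooth solutions for a hyperbolic chemotaxis model on a network, SIAM J. Math. Anal. 47 (2015).

\bibitem{Ho} D. H. Hodges, Geometrically exact, intrinsic theory for dynamics of curved and twisted anisotropic beams, AIAA J. 41 (2003).

\bibitem{LLS} J. E. Lagnese, G. Leugering, E. J. P. G. Schmidt, Modeling, Analysis and Control of Dynamic Elastic Multi-Link Structures, Birkh\"auser, 1994.

\bibitem{LZM} Y. Le Gorrec, H. Zwart, B. Maschke, Dirac structures and boundary control systems associated with skew-symmetric differential operators, SIAM J. Control Optim. 44 (2005).

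\bibitem{LRW} G. Leugering, C. Rodriguez, Y. Wang, Nodal profile control for networks of geometrically exact beams, J. Math. Pures Appl. 155 (2021).

\bibitem{LR} T. Li, B. Rao, Exact boundary controllability for quasi-linear hyperbolic systems, SIAM J. Control Optim. 41 (2003).

\bibitem{MD} J. H. Maddocks, D. J. Dichmann, Conservation laws in the dynamics of rods, J. Elasticity 34 (1994).

\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Re} E. Reissner, On finite deformations of space-curved beams, Z. Angew. Math. Phys. 32 (1981).

\bibitem{Ro} C. Rodriguez, Networks of geometrically exact beams: well-posedness and stabilization, Math. Control Relat. Fields 12 (2022).

\bibitem{Ro2} C. Rodriguez, Control and stabilization of geometrically exact beams, PhD thesis, arXiv:2202.07531.

\bibitem{RL} C. Rodriguez, G. Leugering, Boundary feedback stabilization for the intrinsic geometrically exact beam model, SIAM J. Control Optim. 58 (2020).

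\bibitem{Si} J. C. Simo, A finite strain beam formulation. The three-dimensional dynamic problem. Part I, Comput. Methods Appl. Mech. Engrg. 49 (1985).

\bibitem{St} C. Strohmeyer, Networks of nonlinear thin structures: theory and applications, PhD thesis, FAU Erlangen-N\"urnberg, 2018.

\bibitem{Ta} L. Tartar, Some existence theorems for semilinear hyperbolic systems in one space variable, MRC Technical Summary Report 2164, University of Wisconsin, 1981.

\bibitem{Zh} Y. Zhou, (1+2)-dimensional radially symmetric wave maps revisit, Chinese Ann. Math. Ser. B 43 (2022).

\bibitem{Zu} E. Zuazua, Exact controllability for semilinear wave equations in one space dimension, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).

\end{thebibliography}

\end{document}
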